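\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{dummy}{anything}[section]
\newtheorem{Lemma}[dummy]{Lemma}
\newtheorem{Remarks}[dummy]{Remarks}
\newtheorem{Example}[dummy]{Example}
\newtheorem{para}[dummy]{}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rpos}{(\R_{>0})^m}
\newcommand{\N}{\mathcal{N}^m_E}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\pf}{\noindent{\sc Proof: }}
\newcommand{\eop}{\hfill$\square$\medskip}

\title{The space of clouds over a stratum:\\ a short proof of triviality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We give a short proof of a theorem of Hausmann and Rodriguez: over each
stratum of a certain hyperplane arrangement in $\R^m$, the space of clouds
of $m$ points in a Euclidean space is diffeomorphic to the product of a
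polygon space with the stratum. The diffeomorphism is the flow of an explicit
vector field, obtained by interpolation on the cube $\{\pm1\}^m$. One formula
covers all strata, all dimensions and all configurations, including the
singular ones.
\end{abstract}

\section{Introduction}

Fix an integer $m\geq 1$ and an oriented Euclidean space $E$ of dimension $d$.
A {\it cloud} is an $m$-tuple of points of $E$, taken up to rigid motion.
Moving the barycentre to the origin, one may write the space of clouds as
$$
\N=SO(E)\backslash\K ,\qquad
\K=\{\rho\in E^m\mid \rho_1+\cdots+\rho_m=0\}.
$$
It is in general singular, but its embedding into a Euclidean space by scalar
products and determinants gives a meaning to smooth maps and diffeomorphisms
(see \S\,\ref{Ssmooth}).

The map $\tilde\ell(\rho)=(|\rho_1|,\dots,|\rho_m|)$ on $\K$ induces a map
$\ell:\N\to\R^m$. The fibre $\N(a)=\ell^{-1}(a)$ is the {\it polygon space}
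with side lengths $a$. Each $\eps\in\{\pm1\}^m$ defines a {\it wall}
$\{x\in\R^m\mid\eps\cdot x=0\}$, where the dot is the standard scalar product.
The {\it stratum} $\Str(a)$ of $a\in\Rpos$ consists of those $b\in\Rpos$ such
that, for every $\eps$, the numbers $\eps\cdot b$ and $\eps\cdot a$ have the
same sign ($-$, $0$ or $+$); compare \cite[\S\,4]{HR} and
\cite[Lemma~1]{FHS}. Strata are convex. One calls $a$ {\it generic} if it lies
on no wall. The following result is due to Hausmann and Rodriguez
\cite[Theorem~A]{HR} (Theorem~1.1 in the journal version).

\medskip\noindent{\bf Theorem A }{\sl\
For every $a\in\Rpos$, generic or not, there is a diffeomorphism
$$
\psi:\ell^{-1}(\Str(a))\longrightarrow\N(a)\times\Str(a)
$$
whose second component is $\ell$.}
\medskip

For generic $a$, the map $\tilde\ell$ is a proper submersion over $\Str(a)$
and Ehresmann's method \cite{Eh} applies: one lifts constant vector fields and
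integrates them (see \cite[Lemma~1.2]{Ha1} and \cite[Prop.~3.2]{FF}). The
difficulty lies on the walls, where the fibres contain {\it lined}
configurations (all the $\rho_i$ collinear), at which $\tilde\ell$ is not a
submersion. For $d=3$, the description of polygon spaces as quotients of
$(\mathbb{C}P^1)^m$ \cite{KM} identifies all the fibres over a stratum
\cite[\S\,2.6]{Hu}, but as complex analytic spaces, which is a different
structure at the singular points.

The only earlier proof of the full statement known to us is that of
\cite{HR}, to which \cite[\S\,2]{FHS} and \cite[Theorem~3.3]{Ha2} refer. It
computes the image of the tangent map of $\tilde\ell$, separately at lined and
non-lined configurations, cuts off a constant vector field and takes its
shortest lift. Smoothness on the quotient rests on classical invariant theory
and on the theorem of G.~Schwarz \cite{Sch}. Moreover, the shortest lift need
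not be differentiable at a lined configuration (Example~\ref{shortest}), so
that a further argument is needed there.

We keep from \cite{HR} the plan of lifting segments of the stratum, but we
write the lift down (Formula~\eqref{field}). Its smoothness is visible on the
formula, and checking that it is a lift amounts to one polynomial identity
(Lemma~\ref{identity}). As its coefficients depend only on the scalar products
$\langle\rho_i,\rho_j\rangle$, its flow can be read directly in the
coordinates which define the smooth structure of $\N$. No rank computation,
distinction of cases, cut-off function or theorem of invariant theory is
needed. The only result from analysis that we use is the basic theorem on
ordinary differential equations with parameters.

The identity itself comes from a familiar source. Multilinear interpolation on
the cube is a standard tool for Boolean functions \cite[Ch.~1]{OD}, and
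Lemma~\ref{identity} is a form of the Margulis--Russo formula
\cite[\S\,8.4]{OD}; we prove it directly. We have not seen it applied to
polygon spaces before.

Section~\ref{Ssmooth} recalls the smooth structure and Section~\ref{Sproof}
contains the proof. Section~\ref{Scompl}, on which the proof does not depend,
lists some further properties of $\psi$ and gives the example announced above.

\section{The smooth space $\N$}\label{Ssmooth}

\begin{para}\label{embedding} The embedding.\ \rm
Let $N=m^2+\binom md$ and let $\varphi:\K\to\R^N$ be the map with components
$$
y_{ij}=\langle\rho_i,\rho_j\rangle\quad(1\leq i,j\leq m),\qquad
y_I=\det(\rho_{i_1},\dots,\rho_{i_d})\quad(I=\{i_1<\cdots<i_d\}).
$$
Its fibres are the $SO(E)$-orbits. Indeed, two tuples with the same $y_{ij}$
differ by an element of $O(E)$. If they span $E$ and have the same $y_I$, this
element lies in $SO(E)$; if they do not span $E$, it may be corrected by a
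reflection. Also, $\varphi$ is proper, since $\sum y_{ii}=|\rho|^2$. We may
therefore identify $\N$ with the closed subset $\varphi(\K)$ of $\R^N$. Then
$$
\ell(y)=(\sqrt{y_{11}},\dots,\sqrt{y_{mm}}),
$$
and we use this formula to extend $\ell$ to all $y\in\R^N$ with positive
$y_{ii}$.

A map between subsets of Euclidean spaces is {\it smooth} if it is locally the
restriction of a $C^\infty$ map defined on an open set. A {\it diffeomorphism}
is a smooth bijection with smooth inverse. For subsets of $\N\subset\R^N$ and
of $\N\times\R^m$, these are the notions of \cite[2.1 and 2.2]{HR}.
\end{para}

\begin{para}\label{leibniz} Matrices acting on clouds.\ \rm
An $m\times m$ matrix $A$ acts on $E^m$ by $(A\rho)_i=\sum_jA_{ij}\rho_j$.
Suppose that a curve in $\K$ satisfies $\dot\rho=A\rho$ at some instant, and
put $y=\varphi(\rho)$. Scalar products and determinants being multilinear, the
Leibniz rule expresses $\dot y$ linearly in terms of $y$; for instance,
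$\dot y_{ij}=\sum_k(A_{ik}y_{kj}+A_{jk}y_{ik})$. Thus, at that instant,
$$
\dot y=\widehat A\,y ,
$$
where $\widehat A$ is an $N\times N$ matrix depending only on $A$, and
linearly so.
\end{para}

\section{Proof of Theorem A}\label{Sproof}

Fix $a\in\Rpos$, and put $\alpha=\Str(a)$ and
$\Sigma=\{\eps\in\{\pm1\}^m\mid\eps\cdot a\neq0\}$. The stratum $\alpha$ is
contained both in the vector space $L$ and in the open set $\Omega$ given by
\begin{align*}
L&=\{v\in\R^m\mid \eps\cdot v=0\text{ for all }\eps\notin\Sigma\},\\
\Omega&=\{x\in\Rpos\mid \eps\cdot x\neq0\text{ for all }\eps\in\Sigma\}.
\end{align*}
For $x\in\Omega$ and $v\in\R^m$, consider the following polynomial in
$c=(c_1,\dots,c_m)$:
\begin{equation}\label{defg}
g(c)=g_{x,v}(c)=\sum_{\eps\in\Sigma}\ \frac{\eps\cdot v}{\eps\cdot x}\
\prod_{j=1}^m\frac{1+\eps_jc_j}{2}.
\end{equation}
It has degree at most $1$ in each $c_j$. Its value at $\eps\in\{\pm1\}^m$ is
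$(\eps\cdot v)/(\eps\cdot x)$ if $\eps\in\Sigma$, and $0$ otherwise. We write
$\partial_i=\partial/\partial c_i$.

\begin{Lemma}\label{identity}
If $x\in\Omega$ and $v\in L$, then, for all $c\in\R^m$,
$$
v\cdot c=(x\cdot c)\,g(c)+\sum_{i=1}^m x_i(1-c_i^2)\,\partial_ig(c).
$$
\end{Lemma}

\pf
The right hand side is $\sum_i x_i\,[\,c_ig+(1-c_i^2)\partial_ig\,]$. If one
writes $g=P+c_iQ$ with $P$ and $Q$ free of $c_i$, the $i$th bracket equals
$Q+c_iP$. Hence both sides have degree at most $1$ in each variable, and it
suffices to compare them at the points $c=\eps\in\{\pm1\}^m$. There the
identity reads $\eps\cdot v=(\eps\cdot x)\,g(\eps)$. This holds by the choice
of $g$ if $\eps\in\Sigma$, and both sides vanish if $\eps\notin\Sigma$.
\eop

We now deform a polygon as follows: each side $\rho_i$ with $i<m$ grows at the
rate $v_i$ while turning towards or away from $\rho_m$, and the last side
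closes the polygon. For $\rho$ in the open subset $\tilde\ell^{-1}(\Omega)$ of
$\K$, put
$$
x=\tilde\ell(\rho),\qquad u_i=\rho_i/x_i,\qquad c_i=\langle u_i,u_m\rangle ,
$$
and define $W_v(\rho)=(w_1,\dots,w_m)\in\K$ by
\begin{equation}\label{field}
\begin{aligned}
w_i&=v_iu_i-x_i\,\partial_ig_{x,v}(c)\,(u_m-c_iu_i)\qquad(i<m),\\
w_m&=-(w_1+\cdots+w_{m-1}).
\end{aligned}
\end{equation}
The only denominators are the $x_i$ and the $\eps\cdot x$ with
$\eps\in\Sigma$. So $W_v$ is a smooth vector field on the whole of
$\tilde\ell^{-1}(\Omega)$.

\begin{Lemma}\label{lift}
If $v\in L$, then $T_\rho\tilde\ell\,(W_v(\rho))=v$ for all
$\rho\in\tilde\ell^{-1}(\Omega)$.
\end{Lemma}

\pf
We have to check that $\langle w_i,u_i\rangle=v_i$ for all $i$. For $i<m$,
this holds because $u_m-c_iu_i$ is orthogonal to $u_i$. For $i=m$, note that
$c_m=1$ and $x\cdot c=\langle\sum\rho_i,u_m\rangle=0$. Lemma~\ref{identity}
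then gives
$$
\langle w_m,u_m\rangle
=\sum_{i<m}x_i(1-c_i^2)\,\partial_ig(c)-\sum_{i<m}v_ic_i
=v\cdot c-\sum_{i<m}v_ic_i=v_m .
$$
\eop

\noindent{\sc Proof of Theorem A: }
Let $p,q\in\alpha$, so that $v=q-p$ lies in $L$. Let $\rho(t)$ be the integral
curve of $W_v$ issuing from a point of $\tilde\ell^{-1}(p)$. By
Lemma~\ref{lift}, $\tilde\ell(\rho(t))=p+tv$. As $\alpha$ is convex, the
segment $[p,q]$ lies in $\Omega$. For $0\leq t\leq1$, the curve thus cannot
leave the compact subset $\tilde\ell^{-1}([p,q])$ of
$\tilde\ell^{-1}(\Omega)$. It is therefore defined on all of $[0,1]$, and
$\tilde\ell(\rho(1))=q$.

We next read this curve in $\R^N$. Let $U$ be the open set of those $y\in\R^N$
such that all the $y_{ii}$ are positive and $\ell(y)\in\Omega$. For
$(y,v)\in U\times\R^m$, put $x=\ell(y)$ and $c_i=y_{im}/(x_ix_m)$. Let
$A(y,v)$ be the $m\times m$ matrix whose $i$th row, for $i<m$, has the entries
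$$
A_{ii}=\frac{v_i}{x_i}+c_i\,\partial_ig_{x,v}(c),\qquad
A_{im}=-\frac{x_i}{x_m}\,\partial_ig_{x,v}(c)
$$
and zeros elsewhere, and whose last row is minus the sum of the others. This
matrix is smooth in $(y,v)$ and linear in $v$, and \eqref{field} says that
$W_v(\rho)=A(\varphi(\rho),v)\,\rho$. By \ref{leibniz}, the curve
$y(t)=\varphi(\rho(t))$ is a solution of
\begin{equation}\label{ode}
\dot y=\widehat{A(y,v)}\;y ,
\end{equation}
a smooth differential equation on $U$ with parameter $v$. Denote by
$\Phi_v(y)$ the value at time $1$ of its solution issuing from $y$. By the
theorem on smooth dependence on initial values and parameters, the map
$(y,v)\mapsto\Phi_v(y)$ is smooth and its domain is open in $U\times\R^m$.

We have seen that, for all $p,q\in\alpha$, the map $\Phi_{q-p}$ is defined on
$\N(p)$ and sends it into $\N(q)$. Replacing $v$ by $-v$ reverses the time in
\eqref{ode}, so $\Phi_{p-q}:\N(q)\to\N(p)$ is its inverse. Hence
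\begin{align*}
\ell^{-1}(\alpha)&\longrightarrow\N(a)\times\alpha, &
y&\longmapsto\big(\Phi_{a-\ell(y)}(y),\,\ell(y)\big),\\
\N(a)\times\alpha&\longrightarrow\ell^{-1}(\alpha), &
(y,b)&\longmapsto\Phi_{b-a}(y)
\end{align*}
are mutually inverse maps. Each is the restriction of a $C^\infty$ map defined
on an open subset of a Euclidean space. The first one is the required
diffeomorphism $\psi$.
\eop

\section{Complements}\label{Scompl}

The additional properties of the trivialization stated in \cite{HR}, namely
(a)--(c) below, are easily recovered from the formula. For $p,q\in\alpha$,
write $\psi_{qp}:\N(p)\to\N(q)$ for the restriction of $\Phi_{q-p}$.

\begin{Remarks}\rm
(a) One has $\psi_{pp}={\rm id}$ and $\psi_{pq}=\psi_{qp}^{-1}$. Sliding $q$
to $p$ along a segment gives an isotopy from $\psi_{rq}\circ\psi_{qp}$ to
$\psi_{rp}$.

(b) The field $W_v$ is $O(E)$-equivariant, so $\psi$ commutes with the
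involution induced by a reflection. Omitting the coordinates $y_I$ from the
proof gives Theorem~A for $O(E)\backslash\K$.

(c) Any index can play the role of $m$ in \eqref{field}. The proof works
unchanged for the mean of the $m$ resulting fields, and the maps $\psi_{qp}$
then become natural with respect to permutations of the points.

(d) Equation~\eqref{ode} is real analytic. Hence $\psi$ and $\psi^{-1}$ are
restrictions of real analytic maps.

(e) The equations for the $y_{ij}$ in \eqref{ode} involve neither the $y_I$
nor $E$. A single flow on Gram matrices thus trivializes the spaces
$O(E)\backslash\K$ over $\alpha$ in all dimensions at once.
\end{Remarks}

Finally, we show why the shortest lift cannot simply be put in the place of
$W_v$.

\begin{Example}\label{shortest}\rm
Take $E=\R^2$, $m=4$ and $a=v=(1,1,1,1)$, so that $a+v\in\Str(a)$. Consider
the configurations
$$
\rho(s,t)=\big((1,s),\,(1,-s),\,(-1,t),\,(-1,-t)\big)\in\K ;
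$$
the configuration $\rho(0,0)$ is lined and lies over $a$. Let $w$ be the
shortest vector of $\K$ which is sent to $v$ by $T_{\rho(s,t)}\tilde\ell$.
Near $\rho(0,0)$, this is the lift used in \cite[\S\,3]{HR}. Being unique, $w$
is invariant under the reflection in the first axis combined with the
permutation $(12)(34)$. Thus
$w=\big((\xi,\eta),(\xi,-\eta),(-\xi,\zeta),(-\xi,-\zeta)\big)$, where
$(\xi,\eta,\zeta)$ minimizes $2\xi^2+\eta^2+\zeta^2$ subject to
$$
\xi+s\eta=\sqrt{1+s^2},\qquad \xi+t\zeta=\sqrt{1+t^2}.
$$
One finds $\eta(0,t)=0$ and, for $s\neq0$,
$$
\eta(s,0)=\frac{\sqrt{1+s^2}-1}{s},\qquad \eta(s,s)=\frac{s}{\sqrt{1+s^2}}.
$$
The derivatives of $\eta$ at the origin in the directions $(1,0)$, $(0,1)$ and
$(1,1)$ are therefore $\frac12$, $0$ and $1$. They are not additive, so the
shortest lift is not differentiable at $\rho(0,0)$.
\end{Example}

\begin{thebibliography}{FHS}\small

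\bibitem[Eh]{Eh} C.~Ehresmann, Les connexions infinit\'esimales dans un espace
fibr\'e diff\'erentiable, {\it Colloque de topologie (Bruxelles, 1950)},
29--55.

\bibitem[FF]{FF} M.~Farber and V.~Fromm, The topology of spaces of polygons,
{\it Trans. Amer. Math. Soc.} {\bf 365} (2013), 3097--3114; arXiv:1105.0613.

\bibitem[FHS]{FHS} M.~Farber, J.-C.~Hausmann and D.~Sch\"utz, On the
conjecture of Kevin Walker, {\it J. Topol. Anal.} {\bf 1} (2009), 65--86;
arXiv:0708.2995.

\bibitem[Ha1]{Ha1} J.-C.~Hausmann, Geometric descriptions of polygon and chain
spaces, in {\it Topology and Robotics}, Contemp. Math. {\bf 438} (2007),
47--57; arXiv:math/0702521.

\bibitem[Ha2]{Ha2} J.-C.~Hausmann, Counting polygon spaces, Boolean functions
and majority games, arXiv:1501.07553.

\bibitem[HR]{HR} J.-C.~Hausmann and E.~Rodriguez, The space of clouds in
Euclidean space, {\it Experiment. Math.} {\bf 13} (2004), 31--48;
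arXiv:math/0207107. Our citations and comments refer to the arXiv version of
July 2002.

\bibitem[Hu]{Hu} Y.~Hu, Moduli spaces of stable polygons and symplectic
structures on $\overline{\mathcal M}_{0,n}$, {\it Compositio Math.} {\bf 118}
(1999), 159--187; arXiv:dg-ga/9701011.

\bibitem[KM]{KM} M.~Kapovich and J.~Millson, The symplectic geometry of
polygons in Euclidean space, {\it J. Differential Geom.} {\bf 44} (1996),
479--513.

\bibitem[OD]{OD} R.~O'Donnell, {\it Analysis of Boolean Functions}, Cambridge
University Press, 2014.

\bibitem[Sch]{Sch} G.~Schwarz, Smooth functions invariant under the action of
a compact Lie group, {\it Topology} {\bf 14} (1975), 63--68.

\end{thebibliography}

\end{document}
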